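\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ketbra}[1]{\ket{#1}\bra{#1}}
\newcommand{\qform}[3]{\langle #1 | #2 | #3 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\totvar}[1]{\| #1 \|_1}
\newcommand{\trnorm}[1]{\| #1 \|_{\mathrm{tr}}}
\newcommand{\frob}[1]{\| #1 \|_{\mathrm{F}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
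\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}

\begin{document}
\title{Explicit measurements for quantum state distinction\\
with a nearly optimal number of outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen proved that a random POVM separates two quantum states in $\C^n$ by a
constant times their Frobenius distance, and asked for an efficient
substitute for the random measurement. The known deterministic substitutes
rest on fourth moments and have $\Omega(n^4)$ outcomes, although $O(n^2)$
random outcomes are enough. For every fixed $\epsilon>0$ we construct a
deterministic POVM with $n^{2+o(1)}$ outcomes, implemented by
$\poly(\log n)$ gates, that separates \emph{every} pair of states by at least
$1/\sqrt2-\epsilon$ times their Frobenius distance. No POVM can improve on
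either the exponent $2$ or the constant $1/\sqrt2$.

When one of the two states has rank at most $r$, we bring the number of
outcomes down to $n^{1+o(1)}r$, against a lower bound of $nr$. The separation
is then $\Omega(1/\sqrt r)$ times the trace distance, which is optimal, and
$\Omega(1/\log 2r)$ times the Frobenius distance. The logarithm becomes a
constant with $n^{1+o(1)}r^{1+\eta}$ outcomes, for any fixed $\eta>0$. These
measurements can replace the random ones in single register algorithms for the
hidden subgroup problem and for state identification. They also give stable
recovery of low rank states from a nearly minimal, deterministic set of rank
one measurements.
\end{abstract}

\section{Introduction}
In the hidden subgroup problem (HSP), one must recover a subgroup $H$ of a
finite group $G$ from a function whose level sets are the left cosets of $H$.
Most quantum algorithms use the function only to prepare copies of the
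\emph{coset state} $\sigma_H=\frac1{|G|}\sum_{g\in G}\ketbra{gH}$, where
$\ket{gH}$ is the uniform superposition over $gH$. What remains is an instance
of \emph{state identification}: name a member of a known ensemble $\cE$ of
states in $\C^n$, given copies of it.

Sen~\cite{Sen} approached identification through \emph{state distinction},
the task of finding one POVM $\cM$ whose outcome distributions $\cM(\sigma)$,
$\sigma\in\cE$, are pairwise far apart. His main theorem says that, for any
two states, a suitable random POVM satisfies
\begin{equation}\label{eq:sen}
\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\ \ge\ c\,\frob{\sigma_1-\sigma_2}
\end{equation}
with high probability, where $c>0$ is an unspecified universal constant. His
measurement has no small circuit, and he left open the problem of finding an
efficient replacement.

Later work developed in two directions. Ambainis and Emerson~\cite{AE} showed
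that a $4$-design satisfies \eqref{eq:sen} for all pairs, with $c=1/3$; see
also \cite{MWW}. They also gave efficient approximate designs. But a
$4$-design, even an approximate one, has $\Omega(n^4)$ elements. Aubrun and
Lancien~\cite{AL} showed that a random POVM with only $O(n^2)$ outcomes works
for all pairs, and left its derandomisation open. The number of outcomes fixes
both the size of the ancilla needed to turn the POVM into a basis measurement
and the length of the classical record of each copy.

In this paper we give measurements that are deterministic and efficient, and
that use nearly the least possible number of outcomes. We write
\[
\Lambda_n:=2^{(\log\log 4n)^3},
\]
so that $\Lambda_n^{O(1)}=n^{o(1)}$. We call a POVM on $\C^n$ \emph{explicit}
if a deterministic algorithm running in time $\poly(\log n)$ outputs a quantum
circuit that implements it.

\paragraph{Explicit POVM and Frobenius distance:}
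Our first result holds for all pairs of states at once, whatever their ranks
and their distance.
\begin{result}[{\bf Informal statement}]\label{res:all}
For every fixed $\epsilon>0$, there is an explicit POVM on $\C^n$ with
$n^2\Lambda_n^{O(1)}$ outcomes that satisfies \eqref{eq:sen} for all
$\sigma_1,\sigma_2$, with $c=1/\sqrt2-\epsilon$.
\end{result}
Any POVM satisfying \eqref{eq:sen} for all pairs has at least $n^2$ outcomes
and $c\le1/\sqrt2$. As far as we know, no earlier deterministic construction
had $o(n^4)$ outcomes for any constant $c>0$, even if $\poly(n)$ construction
time is allowed.

Our second result adapts the number of outcomes to the rank.
\begin{result}[{\bf Informal statement}]\label{res:rank}
For $r\le n$ and $1\le L\le\log2r$, there is an explicit POVM on $\C^n$ with
$nr^{1+1/L}\Lambda_n^{O(1)}$ outcomes such that
\[
\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\ \ge\ \frac1{64}
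\max\left\{\frac{\frob{\sigma_1-\sigma_2}}{L},\
\frac{\trnorm{\sigma_1-\sigma_2}}{\sqrt r}\right\}
\]
whenever $\rank\sigma_1\le r$. The state $\sigma_2$ is arbitrary.
\end{result}
For $L=\lfloor\log2r\rfloor$ there are $nr\Lambda_n^{O(1)}$ outcomes, and $nr$
are necessary. In particular, one explicit basis measurement with
$O((\log\log n)^3)$ ancilla qubits, apart from clean work space, separates
every pure state from every other state by a constant fraction of their trace
distance.

\paragraph{Application to the HSP:}
Sen's method applies the Fourier transform over $G$ and then a random POVM
inside the observed irreducible representation. If the coset states have rank
at most $r$ in each representation, Result~\ref{res:rank} replaces that POVM
by an explicit one with $d^{1+o(1)}r$ outcomes in dimension $d$. For Gel'fand
pairs, where $r=1$, this is $d^{1+o(1)}$ outcomes in place of the
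$\Omega(d^4)$ of a design.

\paragraph{Application to general state identification:}
One explicit POVM with $n^{1+o(1)}r$ outcomes identifies a member of any
ensemble $\cE$ of rank $r$ states with pairwise trace distance $\delta$, using
$O(r\delta^{-2}\log|\cE|)$ copies. This is the number of copies that Sen
obtained with a random POVM. The same measurement determines every state of
approximately rank $r$, stably under errors in the outcome distribution.

\paragraph{Related work:}
The efficient design of \cite{AE} has $O(n^{12})$ outcomes, and is shown there
to work when the Frobenius distance is $\Omega(n^{-1/12})$. Aubrun and
Lancien~\cite{AL} point out that deterministic spectral sparsification gives
approximate $4$-designs of size $O(n^4)$. Fourth moments have also been used
to analyse Clifford orbits~\cite{KZG}, which are much larger. The random POVM
of \cite{AL} has a stronger property than \eqref{eq:sen}: it approximates the
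uniform POVM from above and below on each pair of states. We derandomise the
inequality \eqref{eq:sen} with its best constant, and make no claim about
two-sided approximation.

For rank $r$, it is known that $O(nr)$ \emph{random} rank one measurements
allow stable recovery~\cite{KRT,KKRT}, even when they are sampled from a
$4$-design~\cite{HL}. Kech~\cite{Kech} gave $O(nr)$ deterministic measurements
that allow exact recovery, but we know of no dimension-independent stability
bound for them.

\paragraph{Proof technique:}
The two sides of $\Delta=\sigma_1-\sigma_2$ are tied together in
$\qform{v}{\Delta}{v}$. We untie them by superposing several measurement
operators $K_a$, so that the cross terms $K_a\Delta K_{a'}^\dag$ become
visible. If the $K_a$ preserve the length of every vector on average, then the
cross terms preserve the Frobenius norm of every matrix on average. About $n$
operators suffice for vectors, so about $n^2$ pairs suffice for matrices. The
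sharp constant comes from superposing many pairwise independent indices and
varying their number. For low rank we need the $K_a$ to preserve whole
subspaces, and we keep only the pairs $(a,a')$ that are edges of an expander.

Several ingredients come from earlier work. Alternating unbiased bases with
extractors is Indyk's method for embedding $\ell_2$ into
$\ell_1$~\cite{Indyk}. Fawzi, Hayden and Sen~\cite{FHS} made it into a quantum
circuit, and the case of single vectors in Section~\ref{sec:compress} is
essentially theirs. The case of subspaces amounts to a quantum-to-classical
extractor in the sense of Berta, Fawzi and Wehner~\cite{BFW}. Their explicit
constructions have seeds of length $\Omega(\log n)$, which is too long for us,
so we build one with a short seed from the quantum-proof extractor of
\cite{DPVR}. Its analysis uses a dual view of extractors (compare
\cite{BFS,CW}) and a minimax argument as in \cite{KSW}. Tensor products of
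$\ell_1$ embeddings are used in \cite{IS}. Interference along the edges of an
expander appears in phase retrieval~\cite{ABFM}, and expanders are used to
sample matrix entries in \cite{HSS}. The constant $1/\sqrt2$ for the uniform
POVM follows from an inequality of Melbourne, Roysdon, Tang and
Tkocz~\cite{MRTT}.

\section{Preliminaries}
Logarithms are to base $2$. The operator, Frobenius and trace norms are
$\norm\cdot$, $\frob\cdot$ and $\trnorm\cdot$. The projector onto a subspace
$V$ is $P_V$. Expectations over finite sets are uniform. Since we may embed
$\C^n$ in a space of less than twice the dimension, our constructions assume
$n=2^q$.

Circuits are exact, use a finite gate set, and may use work qubits that start
and end in $\ket0$. In Theorem~\ref{thm:all}, the gate set and the hidden
constants may depend on $\epsilon$. All other hidden constants are universal.
The fields $\F_{2^m}$ can be constructed deterministically in time
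$\poly(m)$~\cite{Shoup}.

\subsection{Measurements and the uniform POVM}
For a POVM $\cM=(E_i)_i$ with $|\cM|$ outcomes and a Hermitian matrix $X$, let
$\cM(X):=(\Tr E_iX)_i$. We always have $\totvar{\cM(X)}\ge|\Tr X|$. A
\emph{mixture} of POVMs performs $\cM_j$ with probability $p_j$ and reports
$j$ together with the outcome. It has $\sum_j|\cM_j|$ outcomes and gives the
value $\sum_jp_j\totvar{\cM_j(X)}$.

For Hermitian $X$ on $\C^d$ and a Haar-random unit vector $\psi$, put
$u(X):=d\,\E|\qform\psi X\psi|$. This is the value given by the continuous
uniform POVM. The length and direction of a complex Gaussian vector are
independent. Hence
\begin{equation}\label{eq:exp}
u(X)=\E\Big|\sum_ix_ie_i\Big|,
\end{equation}
where the $x_i$ are the eigenvalues of $X$ and the $e_i$ are independent
exponential random variables of mean $1$.

\begin{fact}[{\cite[Theorem 1, $p=1$]{MRTT}}]\label{fact:lc}
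If a real random variable $Y$ has mean zero and a log-concave density, then
$\E|Y|\ge\sqrt{\E[Y^2]/2}$.
\end{fact}
For $X\ne0$, the sum in \eqref{eq:exp} has a log-concave density, mean $\Tr X$
and variance $\frob X^2$. Therefore
\begin{equation}\label{eq:u}
u(X)\ge\frac{\frob X}{\sqrt2}-|\Tr X|
\qquad\mbox{and}\qquad u(X)\ge|\Tr X|.
\end{equation}

We use the next fact only when $d$ and $\epsilon$ are constants, so its POVM
costs a constant number of gates.
\begin{fact}\label{fact:finite}
For every $d$ and $\epsilon>0$, there is a finite POVM $\cN$ on $\C^d$ with
rank one elements such that $\totvar{\cN(X)}\ge(1-\epsilon)u(X)$ for all
Hermitian $X$.
\end{fact}
\begin{proof}
Partition the unit sphere into finitely many cells of diameter at most
$\epsilon/(6d)$, and give each cell the element
$d\int_{\rm cell}\ketbra\psi\,d\psi$. On a cell, $\qform\psi X\psi$ varies by
at most $\epsilon\norm X/(3d)$. So this POVM gives at least
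$u(X)-\epsilon\norm X/3$. By \eqref{eq:u}, $\norm X\le\frob X\le3u(X)$.
Splitting the elements into rank one pieces cannot decrease the value.
\end{proof}

\subsection{Unbiased bases, small bias sets and extractors}
\begin{fact}[\cite{WF}]\label{fact:mub}
There are unitaries $U_\theta$ on $q$ qubits, $\theta\in\F_{2^q}$, with
$|\qform{x}{U_\theta U_{\theta'}^\dag}{x'}|^2=2^{-q}$ for all $x,x'$ and all
$\theta\ne\theta'$. Applying $U_\theta$ controlled on $\theta$ takes
$\poly(q)$ gates.
\end{fact}
One may take $U_\theta=H^{\otimes q}\sum_xi^{x^TM_\theta x}\ketbra x$. Here
$H$ is the Hadamard gate, $M_\theta$ is the $0/1$ matrix of the bilinear form
$(x,x')\mapsto{\rm tr}_{\F_{2^q}/\F_2}(\theta xx')$, and the exponent is
evaluated over the integers.

\begin{fact}[\cite{AGHP}]\label{fact:bias}
For $m\ge1$ and $0<\lambda<1$, there is a list $B$ of $O(m^2/\lambda^2)$
vectors in $\F_2^m$ that is \emph{$\lambda$-biased}:
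$|\E_{b\in B}(-1)^{w\cdot b}|\le\lambda$ for all $w\neq0$. Its length is a
power of two, and each entry is computable in time
$\poly(m,\log(1/\lambda))$.
\end{fact}

A \emph{source} is a family $\omega=(\omega_x)_{x\in\F_2^q}$ of positive
semidefinite matrices with total trace $1$. It has \emph{min-entropy} at least
$h$ if some density matrix $\zeta$ satisfies $\omega_x\le2^{-h}\zeta$ for all
$x$. Given maps $\Ext_y:\F_2^q\to\F_2^m$ indexed by a seed $y$, define
\begin{equation}\label{eq:err}
\err(\omega):=\frac12\,\E_y\sum_{z\in\F_2^m}
\Big\|\sum_{x:\Ext_y(x)=z}\omega_x-2^{-m}\sum_x\omega_x\Big\|_{\rm tr}.
\end{equation}
The maps form a \emph{quantum-proof $(h,\eta)$ extractor} if
$\err(\omega)\le\eta$ for all sources of min-entropy at least $h$. They form a
classical one if this holds when the $\omega_x$ are scalars.

\begin{fact}\label{fact:ext}
There is a constant $C_0$ such that, for $1\le m\le q$ and $0<\eta\le1/2$,
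there is a quantum-proof $(2m+C_0\log(q/\eta),\eta)$ extractor with seeds of
$O(\log^2(q/\eta))$ bits. It is computable in time $\poly(q,\log(1/\eta))$,
and each $\Ext_y$ is linear and surjective.
\end{fact}
\begin{proof}
Trevisan's construction applies a one-bit extractor $m$ times to $x$, with
seeds that are substrings of $y$. Suppose the one-bit extractor is a classical
$(h_0,\beta)$ extractor with $s$-bit seeds. Choose the substrings by the weak
design of \cite{RRV} with overlap parameter $2$. This design is computable in
polynomial time, and $y$ then has $O(s^2)$ bits. By
\cite[Theorem~4.6]{DPVR}, the result is a quantum-proof
$(h_0+2m+\log(1/\beta),\,3m\sqrt\beta)$ extractor.

Take $\beta:=(\eta/(9m))^2$ and the one-bit maps $x\mapsto x\cdot b$, where
$b$ ranges over a $\beta^2$-biased list. If $x$ has min-entropy
$h_0:=2\log(1/\beta)$, then
$\E_b(\E_x(-1)^{x\cdot b})^2\le2^{-h_0}+\beta^2=2\beta^2$, so these maps have
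error at most $\beta$. We obtain linear maps $\Ext_y$ with error $\eta/3$ and
the stated entropy threshold.

Replace each map that is not surjective by the projection onto the first $m$
bits. If the threshold exceeds $q$, there is nothing to check. Otherwise the
uniform source shows that at most a $2\eta/3$ fraction of the seeds are
affected, so the error is still at most $\eta$.
\end{proof}

\section{Compressing subspaces with a short seed}\label{sec:compress}
In this section we measure all but about $\log R$ qubits of a register, while
nearly preserving any given $R$-dimensional subspace. The measurement does not
depend on the subspace.

\begin{definition}\label{def:comp}
Let $A$ be a finite vector space over $\F_2$. Linear maps $K_a:\C^n\to\C^D$,
$a\in A$, form an \emph{$(R,\delta)$-compressor} if $\E_aK_a^\dag K_a=I$ and
the following holds. For every subspace $V\subseteq\C^n$ of dimension at most
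$R$, there are maps $W_a:\C^n\to\C^D$ with $\norm{W_a}\le1$, $W_a=W_aP_V$ and
\[
\norm{\E_aW_a^\dag K_a-P_V}\le\delta.
\]
The \emph{seed length} $\ell$ is defined by $|A|D=2^\ell n$. A circuit for the
compressor is a circuit for the isometry
$T:=|A|^{-1/2}\sum_a\ket a\otimes K_a$.
\end{definition}
The maps $W_a$ occur only in the analysis.

\begin{lemma}\label{lem:round}
There is a constant $C$ with the following property. Let $R\ge1$ be an
integer, let $0<\gamma\le1/2$, and suppose that
$g:=q-\log R\ge C\log(q/\gamma)$. Then there is an $(R,\gamma)$-compressor
from $q$ qubits to $q-\lceil g/8\rceil$ qubits with seed length
$O(\log^2(q/\gamma))$. Its circuit is computable in time
$\poly(q,\log(1/\gamma))$.
\end{lemma}
\begin{proof}
Put $\eta:=\gamma^2/10$, $m:=\lceil g/8\rceil$ and $h:=g/2-3\log(1/\eta)$. Let
$t$ be the least power of two with $t\ge\eta^{-2}$. For large $C$ we have
$t\le2^q$ and $h\ge2m+C_0\log(q/\eta)$. Take $t$ of the unitaries $U_\theta$
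of Fact~\ref{fact:mub}, and the $(h,\eta)$ extractor of Fact~\ref{fact:ext}.
By Gaussian elimination, extend $\Ext_y$ to an invertible linear map $\pi_y$
of $\F_2^q$ whose first $m$ output bits are $\Ext_y$. Regard $\pi_y$ as a
permutation matrix, and for $a=(\theta,y,z)$ with $z\in\F_2^m$ set
\[
K_a:=2^{m/2}(\bra z\otimes I)\,\pi_yU_\theta .
\]
Then $\E_aK_a^\dag K_a=I$. The isometry $T$ prepares $(\theta,y)$ in uniform
superposition and applies $\pi_yU_\theta$. Both $\pi_y$ and its inverse are
efficiently computable, so this can be done without leaving garbage. The seed
length is the number of bits in $(\theta,y)$, which is as claimed.

Fix $V$ of dimension at most $R$, a density matrix $\sigma$ supported on $V$,
and a purification $\psi\in\C^{2^q}\otimes\C^R$ of $\sigma$. Let
$v^\theta_x:=(\bra xU_\theta\otimes I)\psi\in\C^R$, and let $\omega^\theta$ be
the source $(\ketbra{v_x^\theta})_x$. We first bound
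$\E_\theta\err(\omega^\theta)$.

\emph{Step 1: a large error forces a large overlap with a small projector.}
Fix $\theta$. Let $\Pi_{y,z}$ project onto the positive eigenspace of the
matrix inside the norm in \eqref{eq:err}, for $\omega=\omega^\theta$. Define
\[
S_x:=\E_y\Big[\Pi_{y,\Ext_y(x)}-2^{-m}\sum_z\Pi_{y,z}\Big],
\]
so that $\norm{S_x}\le1$. For each $y$, the traces of the matrices in
\eqref{eq:err} sum to zero. Hence $\sum_x\Tr(\omega_xS_x)\le\err(\omega)$ for
every source $\omega$ on $\C^R$, with equality for $\omega^\theta$.

Semidefinite programming duality gives
\[
\min\Big\{\Big\|\sum_xG_x\Big\|:\ G_x\ge0,\ G_x\ge S_x-\eta I\Big\}
=\max\Big\{\sum_x\Tr\omega_x(S_x-\eta I):\ 0\le\omega_x\le\zeta,\
\Tr\zeta=1\Big\}.
\]
There is no duality gap because the left side is strictly feasible, and the
minimum is attained by compactness. Consider a feasible point on the right,
and let $p:=\sum_x\Tr\omega_x$. If $p\ge2^h$, then $\omega/p$ is a source of
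min-entropy at least $h$, and the objective is at most $0$. If $p<2^h$, the
objective is at most $p$. So there are feasible $G_x$ with
$\sum_xG_x\le2^hI$.

Let $Q_x^\theta$ project onto the eigenspaces of $G_x$ with eigenvalue greater
than $\eta$. Then
\begin{equation}\label{eq:list}
\sum_xQ_x^\theta\le(2^h/\eta)\,I .
\end{equation}
Write $Q=Q^\theta_x$. Since $(I-Q)S_x(I-Q)\le2\eta I$ and $\norm{S_x}\le1$,
every vector $v$ satisfies
$\qform v{S_x}v\le2\eta\norm v^2+2\norm{Qv}\norm v$. Take $v=v_x^\theta$, sum
over $x$ and apply Cauchy--Schwarz to get
\begin{equation}\label{eq:overlap}
\err(\omega^\theta)\le2\eta+2\norm{P_\theta\psi},\qquad
P_\theta:=\sum_xU_\theta^\dag\ketbra xU_\theta\otimes Q_x^\theta .
\end{equation}

\emph{Step 2: the projectors $P_\theta$ are nearly orthogonal.}
For $\theta\ne\theta'$, Fact~\ref{fact:mub} and \eqref{eq:list} give
\[
\norm{P_\theta P_{\theta'}}^2\le\Tr P_\theta P_{\theta'}
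=2^{-q}\Tr\Big(\sum_xQ_x^\theta\sum_{x'}Q_{x'}^{\theta'}\Big)
\le2^{-q}R\,2^{2h}/\eta^2=\eta^4 .
\]
The norm of $\sum_\theta P_\theta$ equals the norm of the block matrix
$(P_\theta P_{\theta'})_{\theta,\theta'}$, which is at most $1+t\eta^2$. Thus
$\E_\theta\norm{P_\theta\psi}^2\le1/t+\eta^2\le2\eta^2$. By
\eqref{eq:overlap}, $\E_\theta\err(\omega^\theta)\le5\eta$.

\emph{Step 3: finding the maps $W_a$.}
Let $\psi_2$ be the reduced state of $\psi$ on $\C^R$. For fixed $(\theta,y)$,
formula \eqref{eq:err} compares two block diagonal states. Their $z$th blocks
are the reduced matrix of $2^{-m/2}(K_a\otimes I)\psi$ on $\C^R$, and
$2^{-m}\psi_2$. By Uhlmann's theorem, the fidelity
$\trnorm{\sqrt{\,\cdot\,}\sqrt{\,\cdot\,}}$ of these two blocks is
$2^{-m}\trnorm{K_a\sigma}$. The fidelity of two states is at least one minus
half the trace norm of their difference. Summing over $z$ and averaging over
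$(\theta,y)$, we obtain
\[
\E_a\trnorm{K_a\sigma}\ge1-5\eta
\qquad\mbox{for every density matrix $\sigma$ on $V$.}
\]
The left side is the maximum of ${\rm Re}\,\E_a\Tr(W_a^\dag K_a\sigma)$ over
families with $\norm{W_a}\le1$ and $W_a=W_aP_V$. This expression is real
bilinear in $(W_a)_a$ and $\sigma$, and both range over compact convex sets.
By the minimax theorem, one family $(W_a)_a$ works for all $\sigma$.

For this family let $F:=\E_aW_a^\dag K_a$. Then
${\rm Re}\,\qform vFv\ge1-5\eta$ for all unit vectors $v\in V$. Also
$\norm F\le1$, because $\E_a\norm{K_a\phi}\le\norm\phi$ for all $\phi$. It
follows that $\norm{F^\dag v-v}^2\le10\eta=\gamma^2$ for unit $v\in V$. As
$F^\dag$ vanishes on $V^\perp$, we conclude that $\norm{F-P_V}\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:comp}
For $n=2^q$, an integer $R\ge1$ and $0<\delta\le1/2$, there is an
$(R,\delta)$-compressor on $\C^n$ with output dimension
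$D\le\min\{n,\ R\,(\delta^{-1}\log2R)^{O(1)}\}$ and seed length
$O(\log^3(2q/\delta))$. Its circuit is computable in time
$\poly(q,\log(1/\delta))$.
\end{lemma}
\begin{proof}
We first show that errors add under composition. Let $(K_a)$ be an
$(R,\gamma)$-compressor, and let $(K'_{a'})$ be an $(R,\gamma')$-compressor on
its output space. Given $V$, choose the maps $W_a$. The range $V_a$ of $W_a$
has dimension at most $R$. Choose maps $W'_{a,a'}$ for $V_a$, so that
$\E_{a'}(W'_{a,a'})^\dag K'_{a'}=P_{V_a}+N_a$ with $\norm{N_a}\le\gamma'$.
Then
\[
\E_{a,a'}(W'_{a,a'}W_a)^\dag K'_{a'}K_a=\E_aW_a^\dag K_a+\E_aW_a^\dag N_aK_a,
\]
and the last term has norm at most $\gamma'$. So $(K'_{a'}K_a)$ is an
$(R,\gamma+\gamma')$-compressor. Seed lengths add as well.

Start with the identity map. When $q'$ qubits remain, put $g:=q'-\log R$. If
$g\ge1$ and $g\ge C\log(8gq'/\delta)$, apply Lemma~\ref{lem:round} with
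$\gamma:=\delta/(8g)$. Otherwise stop. Each round multiplies $g$ by at most
$7/8$. Hence there are $O(\log2q)$ rounds, and their errors sum to at most
$\frac\delta8\sum_{j\ge0}(7/8)^j=\delta$. Each round has seed length
$O(\log^2(2q/\delta))$. When we stop, either $g<1$ or
$g<C\log(8g^2\delta^{-1}\log2R)$. In both cases
$g\le O(\log(\delta^{-1}\log2R))$, and $D=R\,2^g$.
\end{proof}

\section{Explicit measurements and Frobenius distance}
We now turn compressors into measurements. The following lemma makes the cross
terms $K_a\Delta K_{a'}^\dag$ observable.

\begin{lemma}\label{lem:interfere}
Let $(K_a)_{a\in A}$ be a compressor from $\C^n$ to $\C^D$. Let $B$ be a list
of tuples $b=(b_1,\ldots,b_k)\in A^k$, where $k$ and $|B|$ are powers of two,
and let $\cN$ be a POVM on $\C^k\otimes\C^D$. Then there is a POVM $\cM$ on
$\C^n$ with $|A||B||\cN|$ outcomes such that, for all Hermitian $\Delta$,
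\[
\totvar{\cM(\Delta)}=\E_{a\in A,\,b\in B}\totvar{\cN(X_{a,b})},\qquad
X_{a,b}:=\frac1k\sum_{l,l'=1}^k\ket l\bra{l'}\otimes
K_{a+b_l}\Delta K_{a+b_{l'}}^\dag .
\]
If the compressor, the entries of $B$ and $\cN$ have circuits computable in
time $\poly(\log n)$, then $\cM$ is explicit.
\end{lemma}
\begin{proof}
Apply $T$. Prepare a register holding the index of $b$ and a register $\ket l$,
both in uniform superposition. Add $b_l$ to the register holding $a$, and
measure $a$ and the index of $b$. The Kraus operator of the outcome $(a,b)$ is
$(|A||B|k)^{-1/2}\sum_l\ket l\otimes K_{a+b_l}$. Now apply $\cN$ to the
remaining registers.
\end{proof}

We can now prove Result~\ref{res:all}.

\begin{theorem}\label{thm:all}
Fix $\epsilon>0$. For every $n$ there is an explicit POVM $\cM$ on $\C^n$ with
$n^2\Lambda_n^{O(1)}$ outcomes such that
\[
\totvar{\cM(\Delta)}\ge\Big(\frac1{\sqrt2}-\epsilon\Big)\frob\Delta
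\]
for every traceless Hermitian $\Delta$, and in particular for every difference
of two density matrices.
\end{theorem}
\begin{proof}
It is enough to obtain the constant $1/\sqrt2-11\epsilon$ when
$\epsilon\le1/16$ is a power of $1/2$.

\emph{The measurement.}
Take a $(1,\epsilon)$-compressor from Lemma~\ref{lem:comp}. Its output
dimension $D$ is bounded by a constant, and $|A|\le n\Lambda_n^{O(1)}$. Put
$J:=\epsilon^{-2}$ and $k_j:=\epsilon^{-6j}$ for $0\le j\le J$. By adding a
constant number of unused seed bits, we may assume $|A|\ge k_J$. Identify $A$
with a finite field, and fix distinct elements $\alpha_1,\ldots,\alpha_{k_J}$
of it.

Let $\cM_j$ be the POVM of Lemma~\ref{lem:interfere} with $k=k_j$, with the
list $B=((\alpha_1\beta,\ldots,\alpha_k\beta))_{\beta\in A}$, and with the
POVM $\cN$ of Fact~\ref{fact:finite} in the constant dimension $kD$. Let $\cM$
be the mixture that gives weight $\epsilon$ to $\cM_0$ and weight
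$(1-\epsilon)/J$ to each of $\cM_1,\ldots,\cM_J$. It is explicit and has
$O(|A|^2)$ outcomes.

Normalise so that $\frob\Delta=1$. Write $\nu_j:=\E\,u(X_{a,b})$ for $k=k_j$.
Then
\begin{equation}\label{eq:mix}
\totvar{\cM(\Delta)}\ge(1-\epsilon)
\Big(\epsilon\nu_0+\frac{1-\epsilon}J\sum_{j=1}^J\nu_j\Big).
\end{equation}
Let $\xi(a):=\Tr K_a\Delta K_a^\dag$, so that $\E\xi=\Tr\Delta=0$. By
\eqref{eq:u}, $\nu_0\ge\E|\xi|$. If $\E|\xi|\ge1/\epsilon$, then
\eqref{eq:mix} is at least $1-\epsilon$ and we are done. So assume that
$\E|\xi|\le1/\epsilon$.

Fix $j\ge1$, and write $k=k_j$ and $X=X_{a,b}$. The indices
$a_l:=a+\alpha_l\beta$ are uniform and pairwise independent.

\emph{The off-diagonal blocks of $X$.}
For a unit vector $v$, Definition~\ref{def:comp} with $V=\C v$ gives
$\E_a\norm{K_av}\ge1-\epsilon$. Let $M$ be any matrix with $n$ rows. Convexity
of the Euclidean norm, applied to the vector of column lengths of $K_aM$,
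gives $\E_a\frob{K_aM}\ge(1-\epsilon)\frob M$. We use this once on each side
of $\Delta$. For independent $a,a'$ we get
\[
\E\frob{K_a\Delta K_{a'}^\dag}\ge(1-\epsilon)^2,
\qquad\mbox{while}\qquad \E\frob{K_a\Delta K_{a'}^\dag}^2=1
\]
because $\E_aK_a^\dag K_a=I$. Define
\[
Z:=\frac1k\Big(\sum_{l\ne l'}\frob{K_{a_l}\Delta K_{a_{l'}}^\dag}^2\Big)^{1/2}
\le\frob X .
\]
Cauchy--Schwarz over the $k(k-1)$ terms and pairwise independence give
\begin{equation}\label{eq:Z}
\E Z\ge\sqrt{1-1/k}\,(1-\epsilon)^2\ge1-3\epsilon,\qquad \E Z^2\le1 .
\end{equation}

\emph{The trace of $X$.}
It remains to deal with the loss $|\Tr X|$ in \eqref{eq:u}, where
$\Tr X=\frac1k\sum_l\xi(a_l)$. Split $\xi=\xi_1+\xi_2+\xi_3$ according to
whether $|\xi|$ lies in $[0,\epsilon^3k]$, in $(\epsilon^3k,\epsilon^{-3}k]$,
or above $\epsilon^{-3}k$. Put
\[
s_i:=\frac1k\sum_l\xi_i(a_l),\qquad m_j:=\E|\xi_2|,\qquad\mu:=\E\xi_3 .
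\]
By pairwise independence,
${\rm Var}(s_1)\le\E[\xi_1^2]/k\le\epsilon^3\E|\xi|\le\epsilon^2$. Also
$\E|s_2-\E s_2|\le2m_j$, and $\E s_1+\E s_2=-\mu$. Therefore
\[
\E|s_1+s_2+\mu|\le\kappa:=\epsilon+2m_j .
\]
Let $\cG$ be the event that $\xi_3(a_l)=0$ for all $l$. By the union bound and
Markov's inequality, $\Pr[\cG^c]\le\epsilon^3\E|\xi|\le\epsilon^2$. On $\cG$
we have $\Tr X=s_1+s_2$. Using $\E\Tr X=0$ in the second line, we find
\begin{align*}
\E[\one_{\cG}|\Tr X|]&\le|\mu|\Pr[\cG]+\kappa,\\
\E[\one_{\cG^c}|\Tr X|]&\ge\big|\E[\one_{\cG}\Tr X]\big|
\ge|\mu|\Pr[\cG]-\kappa .
\end{align*}
Apply the first inequality of \eqref{eq:u} on $\cG$ and the second on $\cG^c$.
The terms containing $\mu$ cancel. By \eqref{eq:Z} and Cauchy--Schwarz,
$\E[\one_{\cG^c}Z]\le\epsilon$. Hence
\[
\nu_j\ge\frac{\E[\one_{\cG}Z]}{\sqrt2}-2\kappa
\ge\frac{1-4\epsilon}{\sqrt2}-2\epsilon-4m_j .
\]

\emph{Averaging over $j$.}
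The intervals $(\epsilon^3k_j,\epsilon^{-3}k_j]$ are disjoint, so
$\frac1J\sum_jm_j\le\E|\xi|/J\le\epsilon$. The average of
$\nu_1,\ldots,\nu_J$ is therefore at least $1/\sqrt2-9\epsilon$. By
\eqref{eq:mix}, $\totvar{\cM(\Delta)}\ge1/\sqrt2-11\epsilon$.
\end{proof}

\paragraph{Remark:}
Let $\cN$ be the POVM of Theorem~\ref{thm:all} on $\C^d$ with $\epsilon=1/5$.
It also handles Hermitian $X$ with nonzero trace. Put $X_0:=X-(\Tr X)I/d$.
Then $\frob{X_0}\le2\totvar{\cN(X_0)}\le2\totvar{\cN(X)}+2|\Tr X|$, and so
\begin{equation}\label{eq:five}
\frob X\le\frob{X_0}+|\Tr X|\le5\totvar{\cN(X)} .
\end{equation}

We turn to states of low rank. The next lemma gives a measurement that detects
the correlation of $\Delta$ with any low rank matrix $Y$.

\begin{lemma}\label{lem:test}
Let $R\ge1$ be an integer. Let $2\le\delta^{-1}\le32\log2n$ and
$2\le\lambda^{-1}\le32n\log2n$. There is an explicit POVM $\cM$ on $\C^n$ with
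$nR\lambda^{-2}\Lambda_n^{O(1)}$ outcomes such that, for all Hermitian
$\Delta$ and $Y$ with $\rank Y\le R$,
\[
8\,\frob Y\totvar{\cM(\Delta)}\ \ge\ \Tr Y\Delta
-2\delta\min\{\frob Y\frob\Delta,\ \norm Y\trnorm\Delta\}
-\lambda\norm Y\trnorm\Delta .
\]
\end{lemma}
\begin{proof}
Take the $(R,\delta)$-compressor of Lemma~\ref{lem:comp} and a
$\lambda$-biased list $B$ in $A$ (if $|A|=1$, take $B=(0)$). Apply
Lemma~\ref{lem:interfere} with $k=2$, the tuples $(0,b)$ for $b\in B$, and the
POVM $\cN$ of \eqref{eq:five} in dimension $2D$. We have
\[
|A|D\le n\Lambda_n^{O(1)},\quad D\le R\Lambda_n^{O(1)},\quad
|B|\le\lambda^{-2}\Lambda_n^{O(1)},\quad|\cN|\le D^2\Lambda_n^{O(1)},
\]
which gives the stated number of outcomes.

Let $\Gamma:=\E_{a,b}\frob{K_a\Delta K_{a+b}^\dag}$. The matrix $X_{a,b}$ has
two off-diagonal blocks, so \eqref{eq:five} gives
$\totvar{\cM(\Delta)}\ge\Gamma/(5\sqrt2)\ge\Gamma/8$.

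Let $V$ be the range of $Y$. Choose the maps $W_a$ for $V$, and put
$F_a:=W_a^\dag K_a$ and $F:=\E_aF_a$. Consider
\[
S:=\E_{a,b}\Tr(YF_a\Delta F_{a+b}^\dag)
=\E_{a,b}\Tr\big(W_{a+b}YW_a^\dag\cdot K_a\Delta K_{a+b}^\dag\big).
\]
The $W_a$ are contractions, so $|S|\le\frob Y\,\Gamma$. It remains to compare
$S$ with $\Tr Y\Delta$.

For a unit vector $\phi$, let $f(a):=F_a\phi$ and
$\hat f(w):=\E_a(-1)^{w\cdot a}f(a)$. Then $\hat f(0)=F\phi$,
$\sum_w\norm{\hat f(w)}^2=\E_a\norm{f(a)}^2\le1$, and
\[
\E_{a,b}\qform{f(a+b)}Y{f(a)}
=\sum_w\E_b[(-1)^{w\cdot b}]\ \qform{\hat f(w)}Y{\hat f(w)} .
\]
The terms with $w\neq0$ contribute at most $\lambda\norm Y$ in absolute value.
Summing over the eigenvectors $\phi$ of $\Delta$, weighted by their
eigenvalues, we get
\[
|S-\Tr F^\dag YF\Delta|\le\lambda\norm Y\trnorm\Delta .
\]
Finally, $F^\dag YF-Y=(F-P_V)^\dag YF+Y(F-P_V)$, where $\norm F\le1$ and
$\norm{F-P_V}\le\delta$. This matrix has Frobenius norm at most
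$2\delta\frob Y$ and operator norm at most $2\delta\norm Y$. Its inner product
with $\Delta$ is therefore at most $2\delta$ times the minimum in the
statement, in absolute value.
\end{proof}

Let $\tau_r(\sigma)$ be the sum of all but the $r$ largest eigenvalues of a
density matrix $\sigma$. An equal mixture of the two POVMs below gives
Result~\ref{res:rank}.

\begin{theorem}\label{thm:rank}
Let $1\le r\le n$. Then:
\begin{enumerate}
\item There is an explicit POVM $\cM$ on $\C^n$ with $nr\Lambda_n^{O(1)}$
outcomes such that, for all density matrices $\sigma_1,\sigma_2$,
\[
\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\ge
\frac{\trnorm{\sigma_1-\sigma_2}-4\tau_r(\sigma_1)}{32\sqrt r}.
\]
\item For every integer $1\le L\le\log2r$, there is an explicit POVM $\cM$ on
$\C^n$ with $nr^{1+1/L}\Lambda_n^{O(1)}$ outcomes such that, for all density
matrices $\sigma_1,\sigma_2$ with $\rank\sigma_1\le r$,
\[
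\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\ge\frac{\frob{\sigma_1-\sigma_2}}{32L}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Delta:=\sigma_1-\sigma_2$. Its positive eigenvalues sum to
$\trnorm\Delta/2$. Since $\Delta\le\sigma_1$, its $i$th largest eigenvalue is
at most that of $\sigma_1$.

For the first part, use Lemma~\ref{lem:test} with $R=r$, $\delta=1/16$ and
$\lambda=1/8$. Let $Y$ project onto eigenvectors for the $r$ largest positive
eigenvalues of $\Delta$, or for all of them if there are fewer. Then
$\norm Y\le1$, $\frob Y\le\sqrt r$ and
$\Tr Y\Delta\ge\trnorm\Delta/2-\tau_r(\sigma_1)$. The lemma gives
$8\sqrt r\,\totvar{\cM(\Delta)}\ge\trnorm\Delta/4-\tau_r(\sigma_1)$, as
required.

For the second part, round $L$ up to a power of two. It suffices to prove the
bound with denominator $16L$ for this new value of $L$. Put $R_0:=0$ and, for
$1\le j\le L$,
\[
R_j:=\lfloor(16r)^{j/L}\rfloor,\qquad
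\lambda_j:=\frac{\sqrt{R_{j-1}+1}}{16L\sqrt r},\qquad\delta:=\frac1{16L}.
\]
Let $\cM_j$ be the POVM of Lemma~\ref{lem:test} for $(R_j,\delta,\lambda_j)$,
and let $\cM$ be the uniform mixture of $\cM_1,\ldots,\cM_L$. Since
$R_j\lambda_j^{-2}\le256L^2r(16r)^{1/L}$, the number of outcomes is as stated.

Rescale $\Delta\ne0$ so that $\frob\Delta=1$. It has at most $r$ positive
eigenvalues, so $\trnorm\Delta\le2\sqrt r$. Order its eigenvalues so that
$|x_1|\ge|x_2|\ge\cdots$, with $x_i=0$ for $i>n$. Let $Y_j$ be the part of the
spectral decomposition of $\Delta$ with indices $R_{j-1}<i\le R_j$. Then
\[
\rank Y_j\le R_j,\qquad\Tr Y_j\Delta=\frob{Y_j}^2\le1,\qquad
\norm{Y_j}\le(R_{j-1}+1)^{-1/2}.
\]
Each of the two error terms in Lemma~\ref{lem:test} is now at most $1/(8L)$.
Hence
\[
8\totvar{\cM_j(\Delta)}\ge\frob{Y_j}^2-\frac1{4L}.
\]
The eigenvalues that belong to no $Y_j$ satisfy
\[
\sum_{i>16r}x_i^2\le|x_{16r}|\,\trnorm\Delta
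\le\frac{\trnorm\Delta^2}{16r}\le\frac14 .
\]
Summing over $j$ gives $8L\totvar{\cM(\Delta)}\ge3/4-1/4=1/2$.
\end{proof}

\paragraph{Remark:}
Each of our circuits is an isometry followed by a measurement of all qubits
other than the work qubits. So it is a basis measurement on the input and an
ancilla, as in \cite{Sen}. The ancilla has $\log n+O((\log\log n)^3)$ qubits
in Theorem~\ref{thm:all}, and $\log r+O((\log\log n)^3)$ qubits in the first
part of Theorem~\ref{thm:rank}.

\medskip
We end the section with the matching limits. They follow from standard
dimension and averaging arguments; compare \cite{HMW,MWW}.

\begin{proposition}\label{prop:opt}
Let $\cM$ be any finite POVM on $\C^n$, where $n\ge2$.
\begin{enumerate}
\item If $\cM$ gives different distributions to different states of rank $r$,
then $|\cM|\ge2nr-r^2\ge nr$.
\item Some two orthogonal pure states satisfy
$\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\le\frob{\sigma_1-\sigma_2}/\sqrt2$.
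\item For $r\le n/2$, some two orthogonal states of rank $r$ satisfy
$\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\le\trnorm{\sigma_1-\sigma_2}/\sqrt{2r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The states of rank $r$ form a manifold of dimension $2nr-r^2-1$. In the first
part, $\cM$ maps it continuously and injectively into an affine space of
dimension $|\cM|-1$. Invariance of domain gives the bound.

For the other parts, refine $\cM$ into rank one elements. This shows that the
average of $\totvar{\cM(U\Delta U^\dag)}$ over Haar-random unitaries $U$ is at
most $u(\Delta)$. For two orthogonal pure states, \eqref{eq:exp} gives
$u(\Delta)=\E|e_1-e_2|=1=\frob\Delta/\sqrt2$. For maximally mixed states on
two orthogonal $r$-dimensional subspaces, \eqref{eq:exp} and Cauchy--Schwarz
give $u(\Delta)\le\frob\Delta=\trnorm\Delta/\sqrt{2r}$.
\end{proof}

Two gaps remain. We do not know how to remove the factor $\Lambda_n^{O(1)}$,
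which is of the same kind as the overhead in Indyk's embedding and makes our
improvement an asymptotic one. We also do not know whether the factor $L$ in
Theorem~\ref{thm:rank} can be replaced by a universal constant.

\section{Explicit measurements and the HSP}
We recall the setting from \cite[Section~2]{Sen}. The Fourier transform over
$G$ makes all coset states block diagonal. A block is labelled by an
irreducible representation $\rho$, of dimension $d_\rho$, and a row index. The
corresponding block of $\sigma_H$ has the same rank as
$\rho(H):=\frac1{|H|}\sum_{h\in H}\rho(h)$. We also need the following
reduction from identification to distinction.

\begin{fact}[{\cite[Section~2.2]{Sen}}]\label{fact:identify}
Suppose $\totvar{\cM(\sigma)-\cM(\sigma')}\ge\gamma$ for all distinct
$\sigma,\sigma'\in\cE$. Then applying $\cM$ to each of
$O(\gamma^{-2}\log|\cE|)$ copies identifies a state of $\cE$ with probability
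at least $3/4$.
\end{fact}

\begin{corollary}
Let $\cH$ be a family of subgroups of $G$ with $\rank\rho(H)\le r$ for all
$\rho$ and all $H\in\cH$. Apply the Fourier transform to a coset state and
measure the block label. Then apply the POVM of the first part of
Theorem~\ref{thm:rank}, with dimension $d_\rho$ and rank $\min\{r,d_\rho\}$.
Repeating this on $O(r\log|\cH|)$ copies identifies $H\in\cH$ with probability
at least $3/4$. Besides the Fourier transform, each copy needs
$\poly(\log|G|)$ gates, and the measurement within a block has
$d_\rho^{1+o(1)}r$ outcomes.
\end{corollary}
\begin{proof}
Take distinct $H_1,H_2\in\cH$. Write their blocks with a given label as
$p_1\sigma_1$ and $p_2\sigma_2$, where $\sigma_1,\sigma_2$ are density matrices
of rank at most $r$. This block contributes
$e:=\totvar{p_1\cM(\sigma_1)-p_2\cM(\sigma_2)}$ to the distance between the
outcome distributions. We have $|p_1-p_2|\le e$, and hence
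$p_1\totvar{\cM(\sigma_1)-\cM(\sigma_2)}\le2e$. By Theorem~\ref{thm:rank},
\[
\trnorm{p_1\sigma_1-p_2\sigma_2}\le p_1\trnorm{\sigma_1-\sigma_2}+|p_1-p_2|
\le65\sqrt r\,e .
\]
Now sum over the blocks. Distinct coset states satisfy
$\trnorm{\sigma_{H_1}-\sigma_{H_2}}\ge1$~\cite[Proposition~2]{Sen}. Indeed, if
$h$ lies in exactly one of the two subgroups, the unitary
$\ket g\mapsto\ket{gh}$ has expectation $1$ in one state and $0$ in the other.
So the outcome distributions are at distance at least $1/(65\sqrt r)$, and
Fact~\ref{fact:identify} applies.
\end{proof}

As in \cite{Sen}, the classical processing of the outcomes need not be
efficient.

\section{The general state identification problem}
The measurement of Theorem~\ref{thm:rank} depends only on $n$ and $r$. It
therefore serves all ensembles of rank $r$ states simultaneously, including
infinite ones.

\begin{corollary}
Let $\cM$ be the explicit POVM with $nr\Lambda_n^{O(1)}$ outcomes from the
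first part of Theorem~\ref{thm:rank}.
\begin{enumerate}
\item Let $\cE$ be any finite ensemble of states of rank at most $r$, with
$\trnorm{\sigma-\sigma'}\ge\delta$ for distinct members. Applying $\cM$ to
each of $O(r\delta^{-2}\log|\cE|)$ copies identifies a state of $\cE$ with
probability at least $3/4$.
\item Let $\sigma$ be any density matrix and $p$ any real vector indexed by
the outcomes. Let $\hat\sigma$ minimise $\totvar{\cM(\hat\sigma)-p}$ over all
density matrices, which is a semidefinite program of size $\poly(n)$. Then
\[
\trnorm{\sigma-\hat\sigma}\le64\sqrt r\,\totvar{\cM(\sigma)-p}+4\tau_r(\sigma).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is Fact~\ref{fact:identify} with $\gamma=\delta/(32\sqrt r)$.
For the second, minimality and the triangle inequality give
$\totvar{\cM(\sigma)-\cM(\hat\sigma)}\le2\totvar{\cM(\sigma)-p}$. Now apply
Theorem~\ref{thm:rank} with $\sigma_1=\sigma$ and $\sigma_2=\hat\sigma$.
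\end{proof}

\end{document}
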